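# Katz's middle convolution is a cluster transformation in every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Okamoto's symmetry of Painlevé VI is the middle convolution of rank-two local systems on the four-punctured sphere. Dal Martello showed that it acts on monodromy matrices by a sequence of cluster mutations. We prove the corresponding statement in every rank and for any number of punctures, including the cases where convolution changes the rank. The mutation sequence is explicit. When the rank is preserved, it is conjugate to a transposition of two cluster coordinates.

## 1. Introduction

### 1.1. Definitions

We write $[x]_+=\max(x,0)$ and $(a,b]=\{a+1,\dots,b\}$.

Let $M_1,\dots,M_p\in GL_n(\mathbb C)$ and $\nu\ne0,1$. Let $B_k$ be the operator on $(\mathbb C^n)^p$ that differs from the identity only in its $k$-th block row, which is
$$\big(\nu(M_1-1),\dots,\nu(M_{k-1}-1),\ \nu M_k,\ M_{k+1}-1,\dots,M_p-1\big).$$
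The *middle convolution* $MC_\nu(M_1,\dots,M_p)$ [K, DR] is the tuple induced by the $B_k$ on the quotient by $\mathcal K+\mathcal L$, where
$$\mathcal K=\bigoplus_k\ker(M_k-1),\qquad \mathcal L=\{(M_{k+1}\cdots M_p\,y)_k:\ \nu M_1\cdots M_p\,y=y\}.$$

For $r=(r_1,\dots,r_{p+1})$, let $\mathcal R(n;r)$ be the variety of all $(M_1,\dots,M_p,\nu)$ with
$$\operatorname{rk}(M_k-1)=r_k\quad(k\le p),\qquad \operatorname{rk}(\nu M_1\cdots M_p-1)=r_{p+1}.$$
On this stratum the convolution has rank $N-n$, where $N=\sum r_k$.

A *seed* is a skew-symmetric integer matrix $(\epsilon_{ij})$ together with algebraically independent variables $X_i$. *Mutation* at a vertex $k$ [FG2] negates row and column $k$, inverts $X_k$, and for $i,j\neq k$ sets
$$\epsilon'_{ij}=\epsilon_{ij}+[\epsilon_{ik}]_+[\epsilon_{kj}]_+-[-\epsilon_{ik}]_+[-\epsilon_{kj}]_+,\qquad X_i'=X_i\big(1+X_k^{-\operatorname{sgn}\epsilon_{ik}}\big)^{-\epsilon_{ik}}.$$
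A *cluster transformation* is a composite of mutations and relabellings of the vertices.

### 1.2. Previous results

Dal Martello [DM, Theorem 1.1] treats the stratum $\mathcal R(2;1,1,1,1)$, where middle convolution is Okamoto's symmetry $w_2$. He writes the monodromy matrices in cluster coordinates and shows that $w_2$ acts entrywise by a cluster transformation. To my knowledge this is the strongest previous result on the cluster nature of middle convolution.

Several results are related.

- Goncharov and Shen [GS] proved that the Weyl group which reorders the eigenvalues at a puncture acts by cluster transformations; see also [IIO]. That action does not change the underlying local system.
- Zhou [Z] studies Weyl groups and cluster structures for log Calabi–Yau surfaces.
- Quivers for punctures with repeated eigenvalues are proposed in [X, GLPY], and conjectural cluster reductions in [BGMS].
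- Douçot and Hohl [DH] identify the Fourier transform of certain Stokes data with Gale duality. They list its interplay with cluster structures as a further question.

### 1.3. The result

**Theorem.** *Let $1\le n<N$, $n'=N-n$ and $m=\min(n,n')$. There are explicit*

- *exchange matrices $\epsilon^{n,N}$, with $2(n-1)(n'-1)+N$ vertices;*
- *matrices $R^{n,N}_1,\dots,R^{n,N}_N\in GL_n(\mathbb Z[X^{\pm1}])$;*
- *cluster transformations $\mu_{n,N}$ carrying $\epsilon^{n,N}$ to $\epsilon^{n',N}$,*

*with the following properties. Let $r$ be any type with $\sum r_k=N$ and $\mathcal R(n;r)\neq\emptyset$. Cut $(0,N]$ into consecutive intervals $I_1,\dots,I_{p+1}$ of lengths $r_k$, and put*
$$M^{n,N}_k(X)=\prod_{i\in I_k}R_i^{n,N}(X),\qquad \nu(X)=(-1)^N\prod_iX_i^{-1},$$
*the first product being taken in increasing order.*

**(a)** *For generic $X$ the point $(M^{n,N}_1(X),\dots,M^{n,N}_p(X),\nu(X))$ lies in $\mathcal R(n;r)$, and the conjugates of these points are dense. If all $r_k=1$, the $X_i$ are birational coordinates on $\mathcal R(n;r)/GL_n$.*

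**(b)** *In a suitable basis,*
$$MC_{\nu(X)}\big(M^{n,N}_1(X),\dots,M^{n,N}_p(X)\big)=\big(M^{n',N}_1(\mu_{n,N}X),\dots,M^{n',N}_p(\mu_{n,N}X)\big).$$
*This holds for every $X$ with nonzero coordinates that gives a point of $\mathcal R(n;r)$ and at which no mutated variable equals $-1$.*

**(c)** *The transformation $\mu_{n,N}$ consists of one relabelling and*
$$\sum_{k=0}^{m-1}\big(4(n-k)(n'-k)-3(N-2k)+4\big)$$
*mutations. If $N=2n$, it is conjugate, by a sequence of mutations, to the transposition of two vertices.*

The case $(n,N)=(2,4)$ gives Dal Martello's formula; see §6. The seeds are defined by one formula for all $n$, with no reference to convolution. For $n=2$ they are Fock–Goncharov seeds of the $N$-punctured sphere, so the theorem covers the generic monodromy of every Garnier system. In [DM] the local eigenvalues sit at isolated vertices and are updated by a separate rule. Here their change is produced by the mutations.

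By the general properties of cluster transformations [FG2], middle convolution is subtraction-free in these coordinates. It is also Poisson for the cluster brackets, and it deforms to an isomorphism between the fraction fields of the two quantum tori.

When some $r_k>1$, the coordinates are redundant, because they also record a factorization of $M_k$ into pseudo-reflections. No claim is made about the Fock–Goncharov $PGL_n$ coordinates for $n\geq3$.

**Method.** Convolution fixes a unitriangular Stokes matrix $S$. This idea comes from the Fourier–Laplace description of Okamoto's symmetry; see Boalch [B]. We mutate the seeds of ranks $n$ and $n'$ to one common seed built from minors of $S$. The initial seed is a double of the rectangles seed of a Grassmannian (cf. [Sc]). The mutations use the stepped surfaces of the octahedron recurrence [Sp, DK]. The common seed is modelled on the flag-minor seed of the unipotent group [BFZ].

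## 2. Convolution fixes a Stokes matrix

Fix $N$. Let $\mathcal Z_n$ be the variety of tuples $\zeta=(v_i,\phi_i)_{i=1}^N$ of vectors and covectors in $\mathbb C^n$ such that the matrices $R_i=1-v_i\phi_i$ satisfy
$$R_1\cdots R_N=\kappa\cdot1\quad\text{for some }\kappa\ne0,1.$$
Put $\lambda_i=\det R_i$. The group $GL_n$ acts on $\mathcal Z_n$. So does the torus $(\mathbb C^*)^N$, by $(v_i,\phi_i)\mapsto(z_iv_i,z_i^{-1}\phi_i)$.

Let $v$ be the matrix with columns $v_i$, and $\phi$ the matrix with rows $\phi_i$. Write
$$\phi v=S-L,$$
with $S$ upper unitriangular and $L$ lower triangular. Then $L_{ii}=\lambda_i$.

For an interval $K=(a,b]$, put $\psi_i=\phi_iR_{i+1}\cdots R_b$. Induction gives $R_i\cdots R_b=1-\sum_{j=i}^bv_j\psi_j$. Hence $S_{KK}\psi=\phi_K$, and
$$R_{a+1}\cdots R_b=1-v_KS_{KK}^{-1}\phi_K.\tag{1}$$
Conversely, any $(v_i,\psi_i)$ for which all the matrices $1-\sum_{j=i}^bv_j\psi_j$ are invertible arises from unique $\phi_i$.

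**Lemma 1.** *The variety $\mathcal Z_n$ is irreducible. The map $\zeta\mapsto(S,L,\kappa)$ identifies $\mathcal Z_n/GL_n$ with the set of triples for which $S^{-1}L$ is diagonalizable, with eigenvalue $\kappa$ of multiplicity $n$ and eigenvalue $1$ of multiplicity $n'$.*

*Proof.* Take $K=(0,N]$, so that $\psi=S^{-1}\phi$. The defining equation becomes $v\psi=1-\kappa$. Thus $\mathcal Z_n$ is open in the product of the $\kappa$-line with $\{(v,\psi):v\psi=1\}$. The latter variety is homogeneous under $GL_N$, so it is irreducible.

Since $1-S^{-1}L=\psi v$, the matrix $S^{-1}L$ has the stated form. Conversely, for such a triple $S-L$ has rank $n$. It therefore factors as $\phi v$, uniquely up to $GL_n$. The identity $(\psi v)^2=(1-\kappa)\psi v$ then gives $v\psi=1-\kappa$. ∎

We obtain an isomorphism $\mathcal Z_n/GL_n\to\mathcal Z_{n'}/GL_{n'}$, written $\zeta\mapsto\zeta'$, by setting
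$$(S',L',\kappa')=(S,\kappa^{-1}L,\kappa^{-1}).\tag{2}$$
It commutes with the torus action and satisfies $\zeta''=\zeta$ and $\lambda'_i=\lambda_i/\kappa$.

Given $r$, put $M_k(\zeta)=\prod_{i\in I_k}R_i$ for $k\le p+1$, and $\nu=\kappa^{-1}$. Let $\mathcal Z_n^r$ be the open set on which $\operatorname{rk}(M_k-1)=r_k$ for all $k\le p+1$.

**Lemma 2.** *The map $\mathcal Z^r_n\to\mathcal R(n;r)$ is onto. For $\zeta\in\mathcal Z_n^r$,*
$$MC_\nu(M_1(\zeta),\dots,M_p(\zeta))\cong(M_1(\zeta'),\dots,M_p(\zeta')).$$

*Proof.* Let $M$ be invertible. Write $1-M=\sum v_i\psi_i$, where the $v_i$ form a basis of $\operatorname{im}(1-M)$ in which the restriction of $M$ is triangular. Then $\det(1-\sum_{j\ge i}v_j\psi_j)$ is a principal minor of this triangular matrix, so it is nonzero. Hence $M$ is a product of $\operatorname{rk}(M-1)$ invertible matrices $1-v_i\phi_i$. Applying this to $M_1,\dots,M_p$ and $M_{p+1}=(\nu M_1\cdots M_p)^{-1}$ proves surjectivity.

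Now put $S_k=S_{I_kI_k}$ and $b_k=S_k^{-1}\phi_{I_k}$. By (1), $1-M_k=v_{I_k}b_k$. The rank condition says that $b_k$ is onto, with kernel $\ker(M_k-1)$. So the map $(y_k)\mapsto x=(b_ky_k)$ identifies $(\mathbb C^n)^p/\mathcal K$ with
$$W=\bigoplus_{k\le p}\mathbb C^{I_k}\subset\mathbb C^N.$$

We have $\phi'v'=S-\nu L=(1-\nu)S+\nu\phi v$. The only nonzero block of $(1-B_k)x$ is the $k$-th, and it equals
$$(1-\nu)x_k+b_k\Big(\nu\sum_{j\le k}v_{I_j}x_j+\sum_{j>k}v_{I_j}x_j\Big)=S_k^{-1}\phi'_{I_k}v'x .$$
By (1) for $\zeta'$, this gives $v'B_k=M_k(\zeta')v'$ on $W$.

Finally, $\ker v'=\ker(S^{-1}L-\kappa)=\operatorname{im}\psi$, and the $k$-th block of $\psi y$ is $b_kM_{k+1}\cdots M_{p+1}y$. Thus $\psi y\in W$ exactly when $M_{p+1}y=y$. It follows that $W\cap\ker v'$ is the image of $\mathcal L$ and has dimension $n-r_{p+1}$. Since $\dim W=N-r_{p+1}$, the map $v'$ induces the required isomorphism onto $\mathbb C^{n'}$. ∎

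## 3. The seed

### 3.1. Definition

Use $GL_n$ to make $v_{n'+1},\dots,v_N$ the standard basis $e_1,\dots,e_n$. Let $\det_\sigma$ denote the determinant of the first $\sigma$ rows. For $0\le\sigma\le n$ and $0\le g\le n'$, put
$$A_{\sigma,g}=\det\nolimits_\sigma(v_{g+1},\dots,v_{g+\sigma}),\qquad A_{\sigma,-g}=\det\nolimits_\sigma\big((-R_1)\cdots(-R_g)(v_{g+1},\dots,v_{g+\sigma})\big).$$
Then $A_{0,\pm g}=A_{\sigma,n'}=1$, and
$$\frac{A_{n,-g}}{A_{n,g}}=\prod_{j=1}^g(-1)^n\lambda_j,\qquad A_{\sigma,-n'}=\prod_{i=1}^\sigma\frac{(-1)^{n'}\kappa}{\lambda_{n'+i}}.\tag{3}$$
For the second identity, put $K_i=(R_{n'+1}\cdots R_{n'+i})^{-1}$. The matrix $R_{n'+i}^{-1}$ differs from the identity only in row $i$. So the first $i$ rows of $K_i$ are those of $K_n=\kappa^{-1}R_1\cdots R_{n'}$, and its other rows are those of the identity. Taking determinants gives (3).

Let $\Lambda=\{(\sigma,g):0\le\sigma\le n,\ |g|\le n'\}$. Its *bulk* consists of the points with $0<\sigma<n$ and $|g|<n'$. Its *wall* consists of the points with $\sigma=n$. The *mirror* is the involution $g\mapsto-g$.

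The vertices of the seed are the bulk points and $n'+1$ further vertices $f_0,\dots,f_{n'}$. We call $f_{n'}$ the *anchor*. For bulk points, with $g>0$, set
$$X_{\sigma,g}=\frac{A_{\sigma-1,g+1}A_{\sigma,g-1}A_{\sigma+1,g}}{A_{\sigma+1,g-1}A_{\sigma,g+1}A_{\sigma-1,g}},\qquad X_{\sigma,0}=\frac{A_{\sigma,-1}A_{\sigma-1,1}}{A_{\sigma,1}A_{\sigma-1,-1}}.\tag{4}$$
Let $X_{\sigma,-g}$ be the inverse of the mirror image of the first expression. For $g\ge0$, put
$$\rho_{\sigma,g}=\frac{A_{\sigma,-g}A_{\sigma-1,g}}{A_{\sigma,g}A_{\sigma-1,-g}},\qquad u_{\sigma,g}=\frac{\rho_{\sigma,g+1}}{\rho_{\sigma,g}}.$$
Set $X_{f_g}=u_{n,g}$ for $g<n'$, and define the anchor variable by
$$\prod_iX_i=(-1)^N\kappa.\tag{5}$$

Assign a vertex to each point of $\Lambda$: a bulk point goes to itself, $(n,\pm g)$ goes to $f_g$, and every other point goes to the anchor. For a bulk vertex $i$, let $\epsilon_{ij}$ be the total exponent, in the above formula for $X_i$, of the points assigned to $j$. The bulk block is skew-symmetric. Extend $\epsilon$ by skew-symmetry and by $\epsilon_{f_af_b}=0$.

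This defines $\epsilon^{n,N}$. The mirror, acting trivially on the $f_g$, takes $\epsilon$ to $-\epsilon$.

For $n=2$ we have $A_{1,g}=\det(v_{g+1},v_N)$ and $A_{2,g}=\det(v_{g+1},v_{g+2})$ when $g\geq 0$. The $X_i$ are then the cross-ratio coordinates of [FG1] for the sphere glued from two $N$-gons, each triangulated by the diagonals from the vertex $N$.

### 3.2. Gradings

A *grading* of a seed is a family of integers $\delta_i$ with $\sum_j\epsilon_{ij}\delta_j=0$ for all $i$ (cf. [GSV]). Under mutation at $k$, replace $\delta_k$ by $-\delta_k+\sum_j[\epsilon_{kj}]_+\delta_j$. The mutation formulas show that the result is again a grading and that $\prod X_i^{\delta_i}$ is unchanged. Vector-valued gradings are treated componentwise.

Let $\chi(a,b]\in\mathbb Z^N$ be the indicator vector of $(a,b]$. To the vertex assigned to $(\sigma,\pm g)$, where $g\ge0$, attach
$$\delta=1,\qquad w=\chi(g,g+\sigma]+\chi(n'+\sigma,N].$$
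Note that $w-\delta\chi(n',N]$ is the torus weight of $A_{\sigma,\pm g}$.

**Lemma 3.** *Both $\delta$ and $w$ are gradings. The $X_i$ are torus invariant, and*
$$\prod_iX_i^{(w_i)_j}=(-1)^n\lambda_j\qquad(1\le j\le N).\tag{6}$$

*Proof.* In (4), the numerator and denominator have the same multisets of values of $\sigma$, of $|g|$ and of $\sigma+|g|$. So the bulk rows annihilate $\delta$ and $w$, and the bulk variables are invariant. The $\rho_{\sigma,g}$ and $\kappa$ are invariant too. The rows of the $f_g$ are odd under the mirror, while $\delta$ and $w$ are even. So these rows also annihilate $\delta$ and $w$.

For $1\le\sigma\le n$ and $0\le g<n'$, take the product of the variables at the one or two vertices assigned to $(\sigma,\pm g)$. It equals
$$u_{\sigma,g}/u_{\sigma+1,g-1},$$
where $u=1$ outside this range. These products telescope along the lines $\sigma+g=\text{const}$.

If $j\le n'$, then $w_j=1$ exactly when $g<j\le g+\sigma$. The left side of (6) is therefore $\prod_\sigma u_{\sigma,j-1}$, which is $(-1)^n\lambda_j$ by (3).

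If $j=n'+i$, then $w_j=0$ exactly when $\sigma\ge i$ and $\sigma+g<n'+i$. The product over these vertices is
$$\prod_gu_{i,g}=\rho_{i,n'}=(-1)^{n'}\kappa/\lambda_j.$$
Dividing (5) by it gives (6). ∎

### 3.3. The matrices

**Lemma 4.** *The $X_i$ freely generate the field of rational functions on $\mathcal Z_n$ invariant under $GL_n\times(\mathbb C^*)^N$. A generic orbit has a representative $\zeta_n(X)$ with entries in $\mathbb Z[X^{\pm1}]$.*

*Proof.* Prescribe $\kappa\ne0,1$ and arbitrary nonzero values of $A_{\sigma,g}$ for $1\le\sigma\le n$ and $-n'\le g<n'$. They determine a unique $\zeta$, by integral Laurent polynomials, in three steps.

1. For $b=n',\dots,1$, the minor $A_{\sigma,b-1}$ is linear in the first $\sigma$ coordinates of $v_b$. The last coefficient is $\pm A_{\sigma-1,b}$. This determines $v_b$.
2. For $b=1,\dots,n'$, the minor $A_{\sigma,-b}$ is affine in $\phi_b(v_{b+1}),\dots,\phi_b(v_{b+\sigma})$. The last coefficient is $\pm A_{\sigma,1-b}$. Since $\det(v_{b+1},\dots,v_{b+n})=A_{n,b}$, this determines $\phi_b$.
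3. Define $K_i$ by the description of its rows given after (3). Its determinant is $\pm\kappa^{-i}A_{i,-n'}$. Then $R_{n'+i}=K_{i-1}K_i^{-1}$ differs from the identity only in row $i$. This determines $\phi_{n'+i}$ and gives $R_1\cdots R_N=\kappa$.

Each torus orbit of such data meets, exactly once, the slice
$$A_{n,g}=1\quad(0\le g<n'),\qquad A_{\sigma,n'-1}=1\quad(0<\sigma<n).$$
The slice has $2nn'+2-N$ free coordinates, which is the number of vertices. The $X_i$ are signed Laurent monomials in these coordinates.

The converse also holds. Equations (3), (5) and (6) express $\kappa$ and the $A_{n,-g}$ as signed Laurent monomials in $X$. For $g=n'-1,\dots,1$, the $X_{\sigma,g}$ give the ratios $A_{\sigma,g-1}/A_{\sigma+1,g-1}$, and hence all $A_{\sigma,g-1}$. For $g=0,\dots,n'-1$, the $X_{\sigma,-g}$ give the ratios $A_{\sigma,-g-1}/A_{\sigma-1,-g-1}$, and hence all $A_{\sigma,-g-1}$. ∎

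We define $R^{n,N}_i(X)$ to be the matrices $R_i$ of $\zeta_n(X)$. Their determinants are units by (6). Part (a) of the theorem now follows from Lemmas 1, 2 and 4.

## 4. The mutation sequence

For $k=0,\dots,m-1$, *sweep $k$* consists of the following mutations:

1. at $f_k$;
2. at $(\sigma,0)$, for $k<\sigma<n$;
3. for $g=1,\dots,n'-k-1$ in turn, at the pairs $(\sigma,g),(\sigma,-g)$ with $k<\sigma<n$.

Let $\Pi_n$ be the composite of the sweeps, and call the resulting seed *terminal*. The anchor is never mutated.

### 4.1. Minors and flips

Introduce auxiliary covectors $\phi_{1-i}=(-1)^{i-1}e_i^*$ for $1\le i\le n$. For $g\ge0$, $0\le a\le\min(\sigma,n'-g)$ and $b=a+g$, put
$$A^a_{\sigma,g}=\det\big(\phi_iv_j\big),\qquad A^a_{\sigma,-g}=\det\big(\phi_i(-R_{a+1})\cdots(-R_b)v_j\big),$$
where $i\in(a-\sigma,a]$ and $j\in(b,b+\sigma]$. Then $A^0=A$. We call $a$ the *height*.

On the wall these minors factor. Put $\Phi_a=\det\phi_{(a-n,a]}$ and $V_b=\det v_{(b,b+n]}$, so that $\Phi_0=V_{n'}=1$. Then
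$$A^a_{n,g}=\Phi_aV_b,\qquad A^a_{n,-g}=\Phi_aV_b\prod_{j\in(a,b]}(-1)^n\lambda_j.\tag{7}$$

Give the point $(\sigma,g)$ *plane coordinates* $(s,d)$, defined by $\min(s,d)=\sigma$ and $d-s=g$. Call the $s$-direction horizontal. In the coordinates $(\sigma,g)$, the neighbours of a point are as follows.

| point | horizontal neighbours | vertical neighbours |
|---|---|---|
| $(\sigma,g)$, $g>0$ | $(\sigma+1,g-1)$, $(\sigma-1,g+1)$ | $(\sigma,g+1)$, $(\sigma,g-1)$ |
| $(\sigma,0)$ | $(\sigma,-1)$, $(\sigma-1,1)$ | $(\sigma,1)$, $(\sigma-1,-1)$ |

The mirror exchanges horizontal and vertical.

Extend $S$ by the rows $S_{ij}=\phi_iv_j$ for $i\le0$. Then
$$A^a_{\sigma,g}=\det S_{(i,\,i+s],\ (i+d,\,i+d+s]},\qquad i=a-\sigma.\tag{8}$$
For $g\ge0$ this is the definition. For $g<0$, take the Schur complement of the block $S_{KK}$ with $K=(a,a+|g|]$, and use (1). Reordering the columns supplies the sign $(-1)^{\sigma|g|}$.

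We now give each point of $\Lambda$ a current height, initially $0$. A *flip* raises one height by $1$. In sweep $k$ we flip the points with $k<\sigma\le n$ and $|g|<n'-k$, in order of increasing $|g|$, starting with $(n,0)$.

- A bulk flip accompanies the mutation at that point.
- The flip at $(n,0)$ accompanies the mutation at $f_k$.
- The other wall flips accompany no mutation.

Before sweep $k$, the height of $(\sigma,g)$ is $\min(k,\sigma,n'-|g|)$. Put $t=2a+|g|$. When a point $P$ is flipped, its neighbours in $\Lambda$ with smaller $|g|$ have height $k+1$, and those with larger $|g|$ have height $k$. So all of them have $t=t(P)+1$.

Let $\langle P\rangle$ be a formal symbol for $P$ at its current height, and let $T_P$ be the corresponding minor. For a formal sum $\mathsf y=\sum c_P\langle P\rangle$, write $T^{\mathsf y}=\prod T_P^{c_P}$. In this section a prime denotes the value after a flip.

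Let $\mathsf n^+$ and $\mathsf n^-$ be the sums of the horizontal and of the vertical neighbours of the flipped point $P$. If $P$ is in the bulk or $P=(n,0)$, then (8) and the Desnanot–Jacobi identity give
$$T_PT'_P=T^{\mathsf n^+}+T^{\mathsf n^-}.\tag{9}$$
At any other wall point, (7) shows that $T_PT_P'$ is the product of the values at its two wall neighbours. The initial minors can all be chosen positive, so none of the later minors vanishes identically.

For a bulk point $Q$, define
$$\begin{aligned}\mathsf y_Q={}&\sum_\xi\big(t(Q+\xi)-t(Q)\big)\langle Q+\xi\rangle-\sum_\eta\big(t(Q+\eta)-t(Q)\big)\langle Q+\eta\rangle\\&+\tfrac12\sum_{\xi,\eta}\big(t(Q+\eta)-t(Q+\xi)\big)\langle Q+\xi+\eta\rangle .\end{aligned}\tag{10}$$
Here $\xi$ runs over the two horizontal unit vectors and $\eta$ over the two vertical ones. If $Q+\xi+\eta\notin\Lambda$, then $Q+\xi$ and $Q+\eta$ both have $|g|=t=n'$, so that term is absent.

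Consider a flip at $P$. If $P$ is in the bulk, then $\mathsf y_P=\mathsf n^+-\mathsf n^-$, and the flip changes its sign. For $Q\ne P$, let $c$ be the coefficient of $\langle P\rangle$ in $\mathsf y_Q$. It is $-1$ if $Q$ is a horizontal neighbour of $P$, $+1$ if $Q$ is a vertical neighbour, and $0$ otherwise. If $c=0$, then $\mathsf y_Q$ is unchanged. If $c=\pm1$, then (10) gives
$$\mathsf y_Q'=\mathsf y_Q-c\,\big(\langle P\rangle+\langle P\rangle'-\mathsf n^{c}\big).\tag{11}$$

### 4.2. The seeds along the sequence

We let $f_b$ carry the function $V_b$ until it is mutated, and $\Phi_{b+1}$ afterwards. Accordingly, define a linear map $\pi$ from symbols to formal sums of vertices:

- a bulk point goes to itself;
- the wall point $(n,g)$ at height $a$ goes to $f_{a-1}+f_{a+|g|}$, with $f_{-1}$ and the anchor omitted;
- every other point goes to $0$.

Let $\operatorname{row}(i)$ be $\sum_j\epsilon_{ij}\,j$ with the anchor term omitted. Put $h^a_g=A^a_{n-1,-g}/A^a_{n-1,g}$.

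**Proposition 5.**

(i) *At every stage, $X_Q=T^{\mathsf y_Q}$ and $\operatorname{row}(Q)=\pi\mathsf y_Q$ for all bulk points $Q$.*

(ii) *At the start of sweep $k$,*
$$X_{f_{k+g}}=(-1)^n\lambda_{k+g+1}\,h^k_g/h^k_{g+1}\qquad(0\le g<n'-k).$$

(iii) *At the start of each sweep, the mirror takes $\epsilon$ to $-\epsilon$. In particular $\epsilon_{f_af_b}=0$.*

*Proof.* Initially $t=|g|$, and (10) reproduces (4). So all three statements hold at the start.

We use matrix mutation in the following form. Suppose $\operatorname{row}(j)=\mathsf a^+-\mathsf a^-$, where $\mathsf a^\pm$ are nonnegative with disjoint supports, and $c=\epsilon_{ij}=\pm1$. Then mutation at $j$ gives
$$\operatorname{row}'(i)=\operatorname{row}(i)-c\,(2j-\mathsf a^c).\tag{12}$$
We check that each kind of flip preserves (i).

*A bulk flip at $P$.* At most one neighbour of $P$ lies on the wall, so $\pi\mathsf n^+$ and $\pi\mathsf n^-$ have disjoint supports. Applying $\pi$ to (11) therefore gives (12). By (9),
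$$T_PT'_P/T^{\mathsf n^c}=1+X_P^{-c}.$$
So (11) also gives the mutation rule for $X_Q$.

*The flip at $P=(n,0)$ in sweep $k$.* By (ii) and (7), $X_{f_k}=T^{\mathsf n^+}/T^{\mathsf n^-}$. At this moment $P$ is the only point whose image under $\pi$ contains $f_k$. Hence $\epsilon_{Q,f_k}=c$ for every bulk point $Q$. With (iii), this gives
$$\operatorname{row}(f_k)=\pi\langle n-1,1\rangle-\pi\langle n-1,-1\rangle .$$
Moreover,
$$\pi\big(\langle P\rangle+\langle P\rangle'\big)=f_{k-1}+2f_k+f_{k+1},\qquad \pi\mathsf n^\pm=f_{k-1}+f_{k+1}+\pi\langle n-1,\pm1\rangle .$$
So $\pi$ again turns (11) into (12), and (9) again gives the rule for $X_Q$.

*Any other wall flip.* Here $P$ has at most one bulk neighbour. For that neighbour, $\mathsf n^c$ is the sum of the two wall neighbours of $P$. The bracket in (11) is killed by $\pi$ and has $T$-value $1$ by (7). So neither $\pi\mathsf y_Q$ nor $T^{\mathsf y_Q}$ changes.

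For (iii), a sweep mutates at vertices fixed by the mirror and at mirror pairs. By (i), the two vertices of a pair are not joined when they are mutated, so their mutations commute. Hence (iii) is preserved.

For (ii), let $k+1<m$ and $1\le g<n'-k$. During sweep $k$, the vertex $f_{k+g}$ occurs in the row of the mutated vertex only for $(n-1,\pm g)$, with coefficient $\pm1$. So its variable is multiplied by
$$\frac{1+X_{n-1,g}}{1+X_{n-1,-g}^{-1}}=\frac{h^k_{g+1}\,h^{k+1}_{g-1}}{h^k_g\,h^{k+1}_g},$$
where the equality is (9). This gives (ii) for $k+1$. ∎

The terminal height of $(\sigma,g)$ is $\min(\sigma,n'-|g|)\le m$. Call a vertex *inner* if it is a bulk point of terminal height less than $m$. Call all other vertices *outer*. The outer bulk points are the $(\sigma,0)$ with $n'\le\sigma<n$.

**Lemma 6.** *In the terminal seed:*

- *$\delta=0$ at the inner vertices and at $f_0,\dots,f_{m-2}$;*
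- *$\delta=-1$ at the outer bulk points and at $f_{m-1}$;*
- *$\delta=1$ at $f_m,\dots,f_{n'}$.*

*At each vertex, $w-\delta\chi(n',N]$ is the torus weight of the function it carries.*

*Proof.* The grading $w-\delta\chi(n',N]$ vanishes at the anchor and initially equals the torus weight. This persists because the relations (9) are homogeneous. At $f_k$ one first cancels their common factor $\Phi_kV_{k+1}$.

The anchor has $\delta=1$ and occurs with only one sign in any row. So mutation at $j$ gives
$$\delta_j+\delta'_j=\max\big(\delta(\mathsf a^+),\delta(\mathsf a^-)\big).$$
We prove by induction that, for a point $P$ of current height less than $m$, the number $\delta(\pi\langle P\rangle)$ is $0$ if that height is terminal and $1$ otherwise. This holds initially.

Consider the flip of $(\sigma,g)$ in sweep $k$. Let $\alpha$ and $\beta$ be the indicators of $k+1<\sigma$ and of $k+1+|g|<n'$. The new height is non-terminal exactly when $\alpha\beta=1$. Any vertex being mutated has $\delta=1$.

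- At a bulk point with $g\ne0$, the two sides have degrees $\alpha+\beta$ and $1+\alpha\beta$. So $\delta'=\alpha\beta$. This case occurs only when $k+1<m$.
- At a bulk point with $g=0$, both sides have degree $\beta+\alpha\beta$. So $\delta'=\alpha\beta$ if $k+1<n'$, and $\delta'=-1$ if $k+1=n'$.
- At $f_k$, both sides have degree $\alpha\beta$. So $\delta'=0$ if $k+1<m$, and $\delta'=-1$ if $k+1=m$.

The last case and the definition of $\pi$ give the claim for wall points. This completes the induction and yields the stated values. ∎

## 5. The two terminal seeds coincide

For $s,d\geq0$ with $s+d\le N$, put
$$F_{s,d}=\det S_{(0,s],\,(d,d+s]}.$$
By (2), these minors are the same for $\zeta$ and $\zeta'$.

For a point $(\sigma,g)$, let $a$ be its terminal height and put $\tau=\sigma+|g|$. Its *label* is $(a,\tau)$ if $g\ge0$, and $(\tau,a)$ if $g<0$. We have $\sigma=a+[\tau-n']_+$. It follows that labels identify the inner vertices with
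$$H=\{(s,d):\ 1\le\min(s,d)<m,\ s+d<N\},$$
and that no other point of $\Lambda$ has its label in $H$. The set $H$ is the same for $n$ and $n'$.

**Lemma 7.** *At the terminal height, for $g\ge0$,*
$$A^a_{\sigma,g}=F_{a,\tau},\qquad A^a_{\sigma,-g}=A_{[\tau-n']_+,\,-n'}\;F_{\tau,a}.$$

*Proof.* If $\tau\le n'$, then $a=\sigma$ and this is (8). Otherwise put $l=\tau-n'$. The defining determinants then have rows $(-l,a]$ and columns $(n',\tau+a]$.

The $l$ auxiliary covectors vanish on $v_j$ for $j>\tau$. They have determinant $1$ on $v_{n'+1},\dots,v_\tau$. This proves the first identity.

For the second, consider the matrix $(\phi_iR_{a+1}\cdots R_{n'}v_j)$. By unipotent row operations, replace $\phi_i$ by $\phi_iR_1\cdots R_a$ for $i\le0$. By unipotent column operations, replace $v_j$ by $R_{n'+1}\cdots R_\tau v_j$ for $j>\tau$. The entries with $i\le0$ and $j>\tau$ become
$$\phi_iR_1\cdots R_\tau v_j=\kappa\,\phi_i(R_{\tau+1}\cdots R_N)^{-1}v_j=0,$$
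because the last vector lies in the span of $v_{\tau+1},\dots,v_N$.

The two diagonal blocks have determinants $(-1)^{ln'}A_{l,-n'}$ and $(-1)^{a(\tau-a)}F_{\tau,a}$. The second follows from the Schur complement used for (8). The total sign exponent is
$$\sigma g+ln'+a(\tau-a)=(a+l)g+l(a+g)+a(g+l),$$
which is even. ∎

**Lemma 8.** *In the terminal seed, the inner vertex with label $(s,d)$ has variable*
$$\frac{F_{s+1,d}}{F_{s-1,d}}\cdot\frac{F_{s-1,d+1}}{F_{s,d+1}}\cdot\frac{F_{s,d-1}}{F_{s+1,d-1}}.\tag{13}$$
*The entries of $\epsilon$ between inner vertices are the exponents in this formula.*

*Proof.* We evaluate (10). In this proof $(s,d)$ denotes the plane coordinates of the vertex, and $T$ is indexed by plane coordinates. At the terminal heights,
$$t=\min(s+d,\ 2n'-|d-s|).$$

If $\max(s,d)<n'$, then $t=s+d$ and $T=F$ at all surrounding points, and (10) is (13).

Suppose next that $d\ge s$ and $d\ge n'$. Then $d>s$, since the vertex is inner. For $d>n'$, (10) gives
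$$\frac{T_{s+1,d}}{T_{s-1,d}}\cdot\frac{T_{s,d+1}}{T_{s+1,d+1}}\cdot\frac{T_{s-1,d-1}}{T_{s,d-1}}.$$
For $d=n'$, the last factor is replaced by $T_{s,d-1}/T_{s+1,d-1}$. At each point that occurs, Lemma 7 gives $T_{i,j}=F_{i-[j-n']_+,\,j}$, and this index is the label of the point. Substituting yields (13) at the label of the vertex.

The remaining case is the mirror image. There the two points in each of the three ratios carry the same extra factor from Lemma 7, so these factors cancel.

The computation matches the six points of $\mathsf y_Q$ with the six labels in (13). The statement about $\epsilon$ therefore follows from Proposition 5(i). ∎

### Proof of parts (b) and (c)

Assume first that $n\le n'$, so that $m=n$. We compare the terminal seed of $\zeta$ with that of $\zeta'$. Primes now refer to $\zeta'$.

The torus weight of $F_{a,\tau}$ and of $F_{\tau,a}$ is $\chi(\tau,\tau+a]-\chi(0,a]$. By Lemmas 6–8, inner vertices with the same label have the same variable, the same $w$, and $\delta=\delta'=0$. The two exchange matrices agree on the inner block.

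Lemma 7 and (7) give $\Phi_a=F_{a,N-a}$. Lemma 6 then gives the gradings at the outer vertices. We match these vertices as in the following table, where $\mathbf 1=\chi(0,N]$.

| vertex for $\zeta$ | vertex for $\zeta'$ | $w=w'-\delta'\mathbf 1$ | $\delta'$ |
|---|---|---|---|
| $f_{a-1}$, $1\le a<n$ | $f_{a-1}$ | $\chi(N-a,N]-\chi(0,a]$ | $0$ |
| $f_{n-1}$ | $f_n$ | $-\chi(0,n]$ | $1$ |
| $f_b$, $n\le b<n'$ | $(b,0)$ | $\chi(b,b+n]$ | $-1$ |
| $f_{n'}$ | $f_{n-1}$ | $\chi(n',N]$ | $-1$ |

Together with the matching of labels, this defines a bijection $\theta$ between the two vertex sets. We use it to identify them. Then $w=w'-\delta'\mathbf 1$ is a grading of both seeds.

Restrict the $n'+1$ vectors in the table to their first $n'+1$ coordinates. The resulting matrix is block diagonal. Its two blocks are triangular with diagonal entries $\pm1$, so it is unimodular.

*The exchange matrices agree.* The difference $D=\epsilon-\epsilon'$ is skew-symmetric, vanishes on the inner block, and satisfies $\sum_jD_{ij}w_j=0$. The outer $w_j$ are linearly independent, so the inner rows of $D$ vanish. By skew-symmetry the inner columns vanish. By independence again, the outer rows vanish.

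*The variables agree.* The monomials (5) and (6) are invariant under mutation. Hence, for each $j$,
$$\prod_i(X'_i)^{(w_i)_j}=\frac{(-1)^{n'}\lambda'_j}{(-1)^N\kappa'}=(-1)^n\lambda_j=\prod_iX_i^{(w_i)_j}.$$
The inner factors cancel. Unimodularity gives $X'_i=X_i$ at every outer vertex.

So $\theta$ is an isomorphism of the terminal seeds. Therefore
$$\mu_{n,N}=\Pi_{n'}^{-1}\circ\theta\circ\Pi_n$$
is a cluster transformation from $\epsilon^{n,N}$ to $\epsilon^{n',N}$, and in the initial coordinates
$$X(\zeta')=\mu_{n,N}\big(X(\zeta)\big).\tag{14}$$
For $n>n'$, put $\mu_{n,N}=\mu_{n',N}^{-1}$. Then (14) still holds, because $\zeta''=\zeta$. Together with Lemmas 2 and 4, this proves (b) for generic $X$.

To specialize, let $(S,L,\kappa)$ belong to $\zeta_n(X)$, and let $(\tilde S,\tilde L,\tilde\kappa)$ belong to $\zeta_{n'}(\mu_{n,N}X)$. By (14), we have identities of rational functions
$$\tilde S=C^{-1}SC,\qquad \tilde L=\kappa^{-1}C^{-1}LC,\qquad\tilde\kappa=\kappa^{-1},$$
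where $C=\operatorname{diag}(\tilde S_{1j}/S_{1j})$. Suppose that no mutated variable equals $-1$ at a given $X$. By (7) and (9), all the minors in both sequences of sweeps are then nonzero at $X$. By Lemma 7 these include $S_{1j}=F_{1,j-1}$ and $\tilde S_{1j}$ for $j\geq2$. So $C$ is regular and invertible at $X$, and the identities hold there. Lemma 2 now gives (b) at $X$.

Sweep $k$ of $\Pi_n$ has $(n-1-k)(2n'-2k-1)+1$ mutations. Adding the corresponding number for $\Pi_{n'}$ gives the count in (c). If $n=n'$, then $\Pi_{n'}=\Pi_n$ and $\theta$ is the transposition of $f_{n-1}$ and $f_n$. This proves (c). ∎

## 6. The Painlevé VI case

Let $(n,N)=(2,4)$. Write $x,y,z$ for the coordinates $Z_{O2},Z_{B2},Z_{G2}$ of [DM], and let $\widehat M_k$ be the rescaled monodromy matrices of [DM, §3.2].

Convolution (2) fixes the entries of $\phi v$ above the diagonal and multiplies those below it by $\nu$. It therefore commutes with cyclic rotation of the indices, up to the torus action. So we may take
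$$(R_1,R_2,R_3,R_4)=(\kappa\widehat M_\infty,\widehat M_1,\widehat M_2,\widehat M_3),\qquad\kappa=xyz.$$
From those matrices one reads off
$$\phi_1=(1,0),\quad \phi_2=(1,-\lambda_2/x),\quad v_2=\binom1x,\quad v_3=\binom{-1-y}{1},\quad v_4=\binom{-z}{1+z}.$$
Hence
$$F_{1,1}=1,\quad F_{1,2}=-1-y,\quad F_{1,3}=-z,\quad F_{2,1}=-\frac{\lambda_2}{x},\quad F_{2,2}=\frac{\lambda_2(1+y+yz)}{x}.$$
By (13), the terminal variables with labels $(1,1)$ and $(1,2)$ are
$$\frac{\lambda_2}{x(1+y)}\qquad\text{and}\qquad U=\frac{1+y+yz}{z}.$$
The invariants (6), for $j=2$, and (5) then give
$$X_{f_1}=\frac1{x(1+y)},\qquad X_{f_2}=\frac{yz}{1+y}.$$

By the theorem, convolution fixes $U$ and exchanges $X_{f_1}$ with $X_{f_2}$. Using $y=U/(1+X_{f_2}^{-1})$, we solve for the new coordinates:
$$\tilde x=\frac{1+x+xy}{y(1+z+xz)},\qquad \tilde y=\frac{1+y+yz}{z(1+x+xy)},\qquad \tilde z=\frac{1+z+xz}{x(1+y+yz)}.$$
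This is Dal Martello's formula for $\mu_{w_2}$.
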